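\documentclass[12pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\def\l{\lambda}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}

\begin{document}

\title[Chern Coefficients, Ranks and Depth]{Chern Coefficients, Ranks of Syzygies,\\ and the Depth of Local Rings}
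\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}.
Primary 13D40; Secondary 13C15, 13D02, 13D45, 13H10.}

\begin{abstract}
For a parameter ideal $J$ of an unmixed local ring $R$ of dimension $d$, the Chern coefficient $e_1(J)$ vanishes exactly when $R$ is Cohen--Macaulay. We determine the meaning of its other values when $R$ contains a field. The number $-e_1(J)$ is the rank of a torsion-free module over a power series ring in $d-1$ variables that has the local cohomology of $R$ in degrees at most $d-2$, and every such module arises from a domain. It follows that if $\widehat R$ satisfies Serre's condition $(S_r)$ and $e_1(J)>-r$, then $\depth R\geq d-1$. When $e_1(J)\leq -r$, every depth from $r$ to $d-1$ occurs. Finer bounds for $e_1(J)$ are shown to be equivalent to problems of Horrocks and Hartshorne.
\end{abstract}

\maketitle

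\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 2$, and let $J$ be an ideal generated by a system of parameters. For $n\gg0$ one has
\[
\l(R/J^{n+1})=\sum_{i=0}^d(-1)^ie_i(J)\binom{n+d-i}{d-i},
\]
where $\l$ denotes length. Vasconcelos \cite{V} conjectured that, for unmixed $R$, the {\em Chern coefficient} $e_1(J)$ is negative if and only if $R$ is not Cohen--Macaulay. Ghezzi, Hong and Vasconcelos \cite{GHV} proved this for large classes of rings, and the general case was settled in \cite{GGHOPV1}. The first motivation given in \cite{GHV} goes beyond the conjecture: it is the prospect of using $e_1(J)$ as a scale on which to classify the rings that are not Cohen--Macaulay. This is the question studied here.

\medskip

What does a given negative value of $e_1(J)$ say about $R$? In particular, how far can $R$ be from Cohen--Macaulay if this value is close to zero?

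\medskip

Most of what is known concerns the set of all values $e_1(J)$. For unmixed $R$, this set is finite exactly when $R$ is generalized Cohen--Macaulay, and it has one element exactly when $R$ is Buchsbaum (see \cite{GGHOPV3}). The single value $-1$ was investigated in dimension two in \cite{GGHOPV2}. We know of no earlier result that bounds the depth, in arbitrary dimension, from one nonzero value.

We answer the question for rings containing a field. After completing and making the residue field $k$ infinite, we attach to an unmixed ring $R$ and an ideal $J$ a torsion-free module $N$ over $k[[Y_1,\ldots,Y_{d-1}]]$ such that
\[
\rank N=-e_1(J),\qquad H^j_\m(R)\simeq H^j(N)\quad\mbox{for } j\leq d-2
\]
(Theorem~\ref{structure}). Conversely, every torsion-free module arises in this way from a complete local domain (Theorem~\ref{converse}). As far as these cohomology modules are concerned, classifying rings by the Chern coefficient is therefore the same as classifying modules over a regular ring by rank. The conjecture of Vasconcelos is the case of rank zero. There are three further consequences.

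\medskip

(1) Our main result (Theorem~\ref{main}) is the implication
\[
\widehat R\mbox{ is unmixed and satisfies }(S_r),\quad e_1(J)>-r\quad\Longrightarrow\quad \depth R\geq d-1 .
\]
The multiplicity and the dimension play no role in the hypothesis. The result is optimal: for $1\leq r\leq t\leq d-1$ and $s\geq1$, there is a domain with $(S_r)$, of depth $t$ and with $e_1(J)=-s$, if and only if $t=d-1$ or $s\geq r$ (Theorem~\ref{sharp}). For quasi-Gorenstein rings we obtain a numerical criterion for the Gorenstein property (Corollary~\ref{gor}).

\medskip

(2) For generalized Cohen--Macaulay rings, deciding which values of $e_1(J)$ occur is equivalent to two old problems on vector bundles: Horrocks' problem on the ranks of syzygies, and the existence of bundles of small rank on a punctured spectrum (Corollaries~\ref{horrocks} and~\ref{hartshorne}). We prove the equivalences; we do not solve those problems.

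\medskip

(3) The module $N$ also carries the rest of the Hilbert--Samuel function, with all coefficients shifted by one place and reversed in sign. When $\depth R\geq d-1$, McCune \cite{Mc} proved that $e_2(J)\leq0$, and Saikia and Saloni \cite{SS} that $e_3(J)\leq 0$. Both papers extend this to all $e_i(J)$, $i\geq1$, under depth conditions on $\gr_J(R)$. We explain the two inequalities and show that the pattern fails at $e_4(J)$ (Example~\ref{e4}).

\medskip

The proofs in \cite{V}, \cite{GHV} and \cite{GGHOPV1} rest on placing $R$ inside a Cohen--Macaulay module. We instead divide $R$ by a suitable free submodule over a Noether normalization. This construction is elementary, and is akin to the first step of Rees' decomposition of graded modules \cite{Re}. The one deep ingredient is the syzygy theorem of Evans and Griffith \cite{EG}. The idea of reading a multiplicity as a rank in order to apply that theorem is due to Huneke \cite{Hu}, who showed that a complete local ring containing a field, with $(S_r)$ and of multiplicity at most $r$, is Cohen--Macaulay. Our arguments do not cover mixed characteristic.

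\section{Preliminaries}

We refer to \cite{BH} for standard facts. Throughout, $k$ is a field, $d\geq2$, and
\[
A=k[[X_1,\ldots,X_d]],\qquad \n=(X_1,\ldots,X_d),\qquad G=\gr_\n(A)=k[X_1,\ldots,X_d].
\]
Modules over a power series ring are finitely generated unless they are local cohomology modules. We write $H^j(L)$ for local cohomology with support in the maximal ideal, and $\Omega^t(L)$ for the $t$th syzygy in a minimal free resolution. The zero module has dimension $-\infty$.

Put $K^j(L)=\Hom_k(H^j(L),k)$. Over a power series ring $S$ in $n$ variables, local duality gives $K^j(L)\simeq\Ext_S^{n-j}(L,S)$. Suppose that $L$ is an $A$--module which is finite over a subring $B=k[[Y_1,\ldots,Y_{d-1}]]$, where the $Y_i$ are independent linear forms. Then $A/\ann L$ is finite over $B$. Hence $H^j(L)$, $K^j(L)$ and $\dim K^j(L)$ are the same over $A$ and over $B$.

\begin{lemma}\label{serre}
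Let $S$ be a power series ring in $n$ variables over $k$, let $L$ be an $S$--module, and let $r\geq1$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\depth L_\p\geq\min\{r,\height\p\}$ for every $\p$ in the support of $L$.
\item[{\rm (ii)}] $\dim K^j(L)\leq j-r$ for every $j<n$.
\item[{\rm (iii)}] $L$ is an $r$th syzygy.
\end{itemize}
For $r=1$ they say that $L$ is torsion-free.
\end{lemma}

\demo By the Auslander--Buchsbaum formula, (i) says that $\pd L_\p\leq\max\{0,\height\p-r\}$ for all $\p$. Equivalently, $\Ext^i_S(L,S)_\p=0$ whenever $i\geq1$ and $\height\p<i+r$. This is (ii). The equivalence of (i) and (iii) is a theorem of Auslander and Bridger \cite{AB}; see also \cite[Chapter 3]{EGbook}. \QED

\bigskip

Let $M$ be a finitely generated module of dimension $d$ over a Noetherian local ring $R$. We say that $M$ is {\em formally $(S_r)$} if $\widehat M$ is equidimensional and $\depth\widehat M_P\geq\min\{r,\dim\widehat M_P\}$ for all $P$ in its support. Thus formally $(S_1)$ means unmixed. If $R$ is a homomorphic image of a Cohen--Macaulay ring, the completion may be omitted from this definition.

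\begin{lemma}\label{reduction}
Let $R$ contain a field, let $k$ be a coefficient field of $\widehat R$, and let $J=(x_1,\ldots,x_d)$ be a parameter ideal for $M$. Regard $\widehat M$ as an $A$--module through $X_i\mapsto x_i$. Then $\widehat M$ is finite over $A$, of rank $e_0(J,M)$ and of depth $\depth M$, and
\[
\l(M/J^{n+1}M)=\l(\widehat M/\n^{n+1}\widehat M)\quad\mbox{for all } n\geq0.
\]
Moreover, $M$ is formally $(S_r)$ if and only if $\widehat M$ is an $r$th syzygy over $A$. None of this is affected by an extension of scalars from $A$ to $k'[[X_1,\ldots,X_d]]$, for a field $k'\supset k$.
\end{lemma}

\demo The ring $T=\widehat R/\ann\widehat M$ is finite over $A$, of dimension $d$ and with residue field $k$. This gives the first assertions.

If $\widehat M$ is torsion-free over $A$, then it is equidimensional, so we may assume equidimensionality in proving the equivalence. For a prime $P$ of $T$ lying over $\p\subset A$, catenarity gives $\dim\widehat M_P=d-\dim T/P=\height\p$. The depth of $\widehat M_\p$ over $A_\p$ is the least of the numbers $\depth\widehat M_P$ for $P$ over $\p$. Now apply Lemma~\ref{serre}.

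Finally, the extension of scalars is flat and local, and its closed fiber is a field. It therefore preserves lengths, ranks, depths and the dimensions of the $\Ext$ modules. \QED

\bigskip

We shall use the following two theorems on ranks of syzygies.

\begin{theorem}\label{syzygy}
Let $S$ be a power series ring over a field and let $L$ be an $r$th syzygy over $S$.
\begin{itemize}
\item[{\rm (a)}] {\rm (Evans--Griffith \cite{EG})} If $\rank L<r$, then $L$ is free.
\item[{\rm (b)}] {\rm (Bruns \cite{Br})} If $\rank L\geq r$, then $L$ has a free submodule $L_0$ such that $L/L_0$ is an $r$th syzygy of rank $r$.
\end{itemize}
\end{theorem}

The next fact goes back to Horrocks \cite{Ho}. We include the short proof.

\begin{lemma}\label{EM}
Let $S$ be a power series ring in $n$ variables over $k$, and let $1\leq t\leq n-1$. Let $L$ be an $S$--module such that $H=H^t(L)$ is nonzero and of finite length, while $H^j(L)=0$ for all other $j<n$. Then $L$ is the direct sum of $\Omega^t(H)$ and a free module.
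\end{lemma}

\demo The minimal free resolution $F_\bullet$ of $L$ has length $n-t$. By hypothesis its dual gives an exact sequence
\[
0\rar L^*\lar F_0^*\lar\cdots\lar F_{n-t}^*\lar K^t(L)\rar0 .
\]
Splicing in a minimal resolution of $L^*$ gives a free resolution of $K^t(L)$ of length $n$. The dual of that resolution is a free resolution of $\Ext^n_S(K^t(L),S)\simeq H$, and its $t$th syzygy is $\coker(F_1\rar F_0)=L$. \QED

\section{The Chern coefficient as a rank}

By Lemma~\ref{reduction}, questions on parameter ideals become questions on the $\n$-adic filtration of $A$--modules, with $k$ infinite. The following observation lets us remove the leading term of the Hilbert--Samuel function without disturbing the others.

\begin{lemma}\label{free}
An $A$--module $M$ of rank $e$ has a free submodule $F$ of rank $e$ such that $F\cap\n^iM=\n^iF$ for all $i\geq0$.
\end{lemma}

\demo The $G$--module $\gr_\n(M)$ has rank $e$, since both ranks equal the $d$-dimensional multiplicity of $M$. It is generated in degree zero, so its component of degree zero contains $e$ elements that are linearly independent over $G$. Lift them to $M$, and let $\varphi:A^e\rar M$ be the resulting map. Then $\gr_\n(\varphi)$ is injective. This means that $\varphi(v)\notin\n^{i+1}M$ whenever $v\in\n^iA^e\setminus\n^{i+1}A^e$. Hence $\varphi$ is injective and $\varphi^{-1}(\n^iM)=\n^iA^e$ for all $i$. Take $F=\varphi(A^e)$. \QED

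\begin{theorem}\label{structure}
Let $k$ be infinite, let $M$ be an $A$--module of dimension $d$, and put $e=e_0(\n,M)$ and $s=-e_1(\n,M)$. There are an exact sequence of $A$--modules
\[
0\rar A^e\lar M\lar N\rar0
\]
and a subring $B=k[[Y_1,\ldots,Y_{d-1}]]\subset A$, with $Y_i$ independent linear forms, having the following properties.
\begin{itemize}
\item[{\rm (a)}] $\l(M/\n^{n+1}M)=e\binom{n+d}{d}+\l(N/\n^{n+1}N)$ for all $n\geq0$.
\item[{\rm (b)}] $N$ is a finitely generated $B$--module of rank $s$.
\item[{\rm (c)}] $H^j(M)\simeq H^j(N)$ for all $j\leq d-2$.
\item[{\rm (d)}] If $M$ is an $r$th syzygy over $A$, with $r\geq 1$, then $N$ is an $r$th syzygy over $B$. In particular, $N$ is torsion-free over $B$ if $M$ is torsion-free over $A$.
\end{itemize}
\end{theorem}

\demo Take $F\simeq A^e$ as in Lemma~\ref{free} and put $N=M/F$. For each $i$ the sequence
\[
0\rar F/\n^iF\lar M/\n^iM\lar N/\n^iN\rar0
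\]
is exact, which proves (a).

The $A$--module $N$ has rank zero, so $\dim\gr_\n(N)\leq d-1$. Since $k$ is infinite, there are independent linear forms $Y_1,\ldots,Y_{d-1}$ such that $\gr_\n(N)$ is finite over $k[Y_1,\ldots,Y_{d-1}]$. By Nakayama's Lemma,
\[
\n^{i+1}N=(Y_1,\ldots,Y_{d-1})\,\n^iN\quad\mbox{for } i\gg0 .
\]
Thus $N$ is finite over the complete ring $B$. Moreover, the Hilbert--Samuel polynomials of $N$ for $\n$ and for $(Y_1,\ldots,Y_{d-1})$ have the same coefficient of $n^{d-1}/(d-1)!$. For the second ideal this coefficient is $\rank_BN$. For the first it is $s$, by (a). This proves (b).

Part (c) follows from the long exact sequence of local cohomology, since $H^j(F)=0$ for $j\leq d-1$.

Suppose that $M$ is an $r$th syzygy. By (c) and Lemma~\ref{serre} applied over $A$,
\[
\dim K^j(N)=\dim K^j(M)\leq j-r\quad\mbox{for all } j\leq d-2 .
\]
As $\dim B=d-1$, these are exactly the inequalities that Lemma~\ref{serre} requires for $N$ to be an $r$th syzygy over $B$. \QED

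\begin{remark}\label{old}{\rm
A rank is nonnegative, and a torsion-free module of rank zero vanishes. So, for rings containing a field, the theorem recovers the inequality $e_1(J)\leq0$ of \cite{MSV} and \cite{GGHOPV1}, together with the conjecture of Vasconcelos. Part (a) accounts for the difference between the two sides of the known inequality $\l(R/J^{n+1})\geq e_0(J)\binom{n+d}{d}$; see \cite{HH}.
}\end{remark}

We now reverse the construction. The first step passes from modules to domains.

\begin{lemma}\label{domain}
For every torsion-free $A$--module $M$ there is a complete local domain $R\supset A$, with residue field $k$, that is isomorphic to $A\oplus M$ as an $A$--module.
\end{lemma}

\demo Let $m=\rank M$. We may assume that $gA^m\subset M\subset A^m$ for some nonzero $g\in A$. The ring $D=A[T]/(T^{m+1}-X_1)$ is a regular local ring with residue field $k$. Write $D=A\oplus A^m$, where the second summand has basis $T,\ldots,T^m$, and put $R=A\oplus gM\subset D$. Since
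\[
(gM)(gM)\subset g^2D=g^2A\oplus g(gA^m)\subset R,
\]
$R$ is a subring of $D$. It is a domain finite over $A$, so it is complete and local, and its residue field is $k$. \QED

\bigskip

In this situation $J=\n R$ is a parameter ideal, $e_i(J)=e_i(\n,M)$ for $i\geq1$, and $H^j(R)\simeq H^j(M)$ for $j<d$.

\begin{proposition}\label{lift}
Let $0\neq f\in\n$ have order $a$, and put $\overline A=A/(f)$. Let $N$ be a submodule of $\n^a\overline A{}^{\,m}$, and put $C=\overline A{}^{\,m}/N$. There is a complete local domain $R$, finite over $A$ and with residue field $k$, such that for $J=\n R$ the following hold.
\begin{itemize}
\item[{\rm (a)}] $\l(R/J^{n+1})=(m+1)\binom{n+d}{d}+\l(N/\n^{n+1}N)$ for all $n\geq0$.
\item[{\rm (b)}] $H^j(R)\simeq H^j(N)$ for all $j\leq d-2$.
\item[{\rm (c)}] $K^{d-1}(R)\simeq\Ext^1_{\overline A}(C,\overline A)$.
\end{itemize}
\end{proposition}

\demo Let $M$ be the preimage of $N$ in $A^m$ and put $F=fA^m$, so that $M/F=N$. We have $M\subset\n^aA^m$. As the $\n$-adic order is a valuation,
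\[
F\cap\n^iM\subset fA^m\cap\n^{i+a}A^m=\n^iF .
\]
Let $R\simeq A\oplus M$ be given by Lemma~\ref{domain}. Then (a) and (b) follow as in the proof of Theorem~\ref{structure}. Since $A^m/M=C$, Rees' lemma \cite[3.1.16]{BH} gives
\[
K^{d-1}(R)\simeq\Ext^1_A(M,A)\simeq\Ext^2_A(C,A)\simeq\Ext^1_{\overline A}(C,\overline A),
\]
which is (c). \QED

\begin{theorem}\label{converse}
Let $N$ be a nonzero $A$--module whose associated primes all have height one. There is a complete local domain $R$, finite over $A$ and with residue field $k$, such that for $J=\n R$ we have
\[
\l(R/J^{n+1})=e_0(J)\binom{n+d}{d}+\l(N/\n^{n+1}N)\quad\mbox{for all } n\geq0,
\]
$H^j(R)\simeq H^j(N)$ for $j\leq d-2$, and $H^{d-1}(R)$ has finite length.

In particular, this applies to every torsion-free module $N$ of rank $s\geq1$ over $B=k[[X_1,\ldots,X_{d-1}]]=A/(X_d)$. In that case $e_1(J)=-s$, and if $N$ is an $r$th syzygy over $B$ with $r\leq d-1$, then $R$ satisfies $(S_r)$.
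\end{theorem}

\demo Choose $0\neq f\in\ann N$, of order $a$ say, and put $\overline A=A/(f)$. Let $\phi_1,\ldots,\phi_q$ generate $N^\dagger=\Hom_{\overline A}(N,\overline A)$. The associated primes of $N$ are minimal primes of $\overline A$. At each of them $\overline A$ is an Artinian Gorenstein ring, over which all finitely generated modules are reflexive. Hence $(\phi_1,\ldots,\phi_q):N\rar\overline A{}^{\,q}$ is injective. Since $\depth\overline A=d-1\geq1$, so is the map
\[
\iota=(X_j^a\phi_i)_{i,j}:N\lar\overline A{}^{\,qd}.
\]
Its image lies in $\n^a\overline A{}^{\,qd}$, and
\[
\Ext^1_{\overline A}(\coker\iota,\overline A)\simeq\coker\Hom(\iota,\overline A)=N^\dagger/(X_1^a,\ldots,X_d^a)N^\dagger
\]
has finite length. The first part now follows from Proposition~\ref{lift}.

In the special case, the displayed formula for $\l(R/J^{n+1})$ gives $e_1(J)=-s$. If $N$ is an $r$th syzygy, then $\dim K^j(R)=\dim K^j(N)\leq j-r$ for $j\leq d-2$, while $\dim K^{d-1}(R)\leq0\leq d-1-r$. Lemmas~\ref{serre} and~\ref{reduction} show that $R$ satisfies $(S_r)$. \QED

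\section{Depth versus the size of the Chern coefficient}

The following is our main result.

\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring containing a field, and let $M$ be a finitely generated $R$--module of dimension $d\geq2$ that is formally $(S_r)$. If $e_1(J,M)>-r$ for some parameter ideal $J$ for $M$, then
\[
\depth M\geq d-1\qquad\mbox{and}\qquad \l(M/JM)-e_0(J,M)\leq-e_1(J,M).
\]
\end{theorem}

\demo By Lemma~\ref{reduction} we may assume that $R=A$, $J=\n$, $k$ is infinite, and $M$ is an $r$th syzygy. Let $N$ and $B$ be as in Theorem~\ref{structure}. Then $N$ is an $r$th syzygy over $B$ of rank $s=-e_1(J,M)<r$. By Theorem~\ref{syzygy}(a), $N\simeq B^s$. Hence $H^j(M)\simeq H^j(N)=0$ for $j\leq d-2$. Theorem~\ref{structure}(a) with $n=0$ gives
\[
\l(M/JM)-e_0(J,M)=\l(N/\n N)\leq\l(N/(Y_1,\ldots,Y_{d-1})N)=s .
\]
\QED

\medskip

No other restriction holds, even for domains.

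\begin{theorem}\label{sharp}
Let $k$ be a field, and let $1\leq r\leq t\leq d-1$ and $s\geq1$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] There is a complete local domain with coefficient field $k$, of dimension $d$ and depth $t$, that satisfies $(S_r)$ and has a parameter ideal $J$ with $e_1(J)=-s$.
\item[{\rm (ii)}] $t=d-1$ or $s\geq r$.
\end{itemize}
\end{theorem}

\demo Theorem~\ref{main} gives (i) $\Rightarrow$ (ii). For the converse, let $B$ be the power series ring in $n=d-1$ variables.

If $t=d-1$, apply Theorem~\ref{converse} to $N=B^s$. The resulting domain has depth at least $d-1$, and it is not Cohen--Macaulay because $e_1(J)\neq0$.

Suppose that $t\leq n-1$ and $s\geq r$. The $B$--module $L=\Omega^t(k)$ is an $r$th syzygy of depth $t$ and of rank $\binom{n-1}{t-1}\geq t\geq r$. By Theorem~\ref{syzygy}(b) it has a free submodule $L_0$ such that $L'=L/L_0$ is an $r$th syzygy of rank $r$. The map $H^j(L)\rar H^j(L')$ is bijective for $j\leq n-2$ and injective for $j=n-1$, so $\depth L'=t$. Apply Theorem~\ref{converse} to $N=L'\oplus B^{s-r}$. Since $t\leq d-2$, the resulting domain has depth $t$. \QED

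\bigskip

The domains just constructed need not be normal. However, the threshold in Theorem~\ref{main} is already reached by normal isolated singularities.

\begin{example}{\rm
Let $k$ be algebraically closed, let $r\geq2$, and let $Z\subset\mathbb P^r$ be a smooth hypersurface of degree $r+1$. Let $R$ be the completion at the vertex of the homogeneous coordinate ring of $Z\times\mathbb P^2$ in its Segre embedding. This is a normal isolated singularity of dimension $d=r+2$. By the K\"unneth formula, $H^r(R)\simeq k$ and $H^j(R)=0$ for all other $j<d$. So $R$ satisfies $(S_r)$ and has depth $d-2$.

For any parameter ideal $J$, Lemma~\ref{EM} shows that $R$ is the sum of $\Omega^r(k)$ and a free module over the corresponding ring $A$. The Koszul complex gives
\[
\sum_{n\geq0}\l\bigl(\Omega^r(k)/\n^{n+1}\Omega^r(k)\bigr)z^n=\frac{\binom{r+2}{2}-(r+2)z+z^2}{(1-z)^{d+1}} .
\]
The derivative of the numerator at $z=1$ is $e_1(J)=-r$.
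}\end{example}

\begin{corollary}\label{gor}
Let $R$ be a complete quasi-Gorenstein local ring containing a field, and suppose that $R$ satisfies $(S_r)$ with $r\geq3$. If $e_1(J)>-r$ for some parameter ideal $J$, then $R$ is Gorenstein.
\end{corollary}

\demo Regard $R$ as an $A$--module as in Lemma~\ref{reduction}, so that $R\simeq\omega_R\simeq R^*=\Hom_A(R,A)$. By Theorem~\ref{main} there is a free resolution $0\rar F_1\rar F_0\rar R\rar0$. Its dual gives an exact sequence
\[
0\rar R^*\lar F_0^*\lar F_1^*\lar E\rar0,\qquad E=\Ext^1_A(R,A).
\]
Suppose that $E\neq0$, and let $\p$ be a minimal prime of its support. Lemma~\ref{serre} gives $\height\p\geq r+1$. Since $E_\p$ is nonzero and of finite length, $\depth R^*_\p=2$. This contradicts $(S_3)$. Hence $E=0$ and $R$ is free over $A$. \QED

\bigskip

The first negative value on the scale can be described in every dimension.

\begin{corollary}\label{minusone}
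Let $R$ be a complete unmixed local ring with an infinite coefficient field $k$, and let $J$ be a parameter ideal with $e_1(J)=-1$. There is a nonzero ideal $I$ of $B=k[[Y_1,\ldots,Y_{d-1}]]$ such that
\[
H^j(R)\simeq H^{j-1}(B/I)\quad\mbox{for all } j\leq d-2,
\]
and every nonzero ideal $I$ occurs. If $R$ satisfies $(S_2)$, for instance if $R$ is normal, then $\depth R=d-1$ and
\[
\l(R/J^{n+1})=e_0(J)\binom{n+d}{d}+\binom{n+d-1}{d-1}\quad\mbox{for all } n\geq0 .
\]
\end{corollary}

\demo The torsion-free $B$--modules of rank one are, up to isomorphism, the nonzero ideals $I$, and $H^j(I)\simeq H^{j-1}(B/I)$ for $j\leq d-2$. So the first part follows from Theorems~\ref{structure} and~\ref{converse}. Under $(S_2)$ the module $N$ is reflexive of rank one, hence isomorphic to $B$. Each element of $\n$ then acts on $N$ as multiplication by a nonunit of $B$. Therefore $\l(N/\n^{n+1}N)=\binom{n+d-1}{d-1}$, and Theorem~\ref{structure}(a) applies. \QED

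\bigskip

We turn to generalized Cohen--Macaulay rings, those for which $H^j(R)$ has finite length for all $j<d$. Fix an infinite field $k$. Let $\rho(n,t)$ be the least rank of $\Omega^t(H)$, as $H$ ranges over the nonzero modules of finite length over $k[[Y_1,\ldots,Y_n]]$. In its strong form, Horrocks' problem \cite[Problem 24]{Ha} asks whether $\rho(n,t)=\binom{n-1}{t-1}$, the value attained by $H=k$.

\begin{corollary}\label{horrocks}
Let $1\leq t\leq d-2$. Consider the complete local domains $R$ of dimension $d$, with coefficient field $k$, such that $H^t(R)$ is nonzero and of finite length and $H^j(R)=0$ for all other $j<d$. The least value of $-e_1(J)$, over all such $R$ and all parameter ideals $J$, is $\rho(d-1,t)$.
\end{corollary}

\demo For such a pair $(R,J)$, the $B$--module $N$ of Theorem~\ref{structure} satisfies the hypothesis of Lemma~\ref{EM}. Hence $-e_1(J)=\rank N\geq\rho(d-1,t)$.

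Conversely, let $H\neq0$ have finite length over $B=A/(X_d)$, and let $F_\bullet$ be its minimal free resolution over $B$. Put $N=\Omega^t(H)\subset\n F_{t-1}$ and $C=F_{t-1}/N$. As $t<d-1$, we have $\Ext^1_B(C,B)\simeq\Ext^t_B(H,B)=0$. Proposition~\ref{lift}, with $f=X_d$, yields a domain of the required kind with $-e_1(J)=\rank N$. \QED

\begin{corollary}\label{hartshorne}
Let $d\geq4$ and $s\geq1$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] There is a generalized Cohen--Macaulay complete local domain $R$ of dimension $d$, with coefficient field $k$ and $2\leq\depth R\leq d-2$, that has a parameter ideal $J$ with $e_1(J)=-s$.
\item[{\rm (ii)}] The punctured spectrum of $B=k[[Y_1,\ldots,Y_{d-1}]]$ carries a nontrivial vector bundle of rank $s$.
\end{itemize}
\end{corollary}

\demo Taking global sections identifies the vector bundles on the punctured spectrum with the $B$--modules $N$ of depth at least two for which $H^j(N)$ has finite length for all $j\leq d-2$. The bundle is nontrivial exactly when $\depth N\leq d-2$. Now apply Theorems~\ref{structure} and~\ref{converse}. \QED

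\bigskip

For $k=\mathbb C$ and $s=2$, the Horrocks--Mumford bundle \cite{HM} gives such a ring in dimension six. To rule them out in dimension $d$ would be to prove, in particular, that every rank two bundle on $\mathbb P^{d-2}$ splits. Hartshorne has conjectured this splitting for projective spaces of large dimension; see \cite{Ha}.

\section{Higher coefficients and graded modules}

When the module $N$ of Theorem~\ref{structure} has dimension $d-1$, part (a) of that theorem reads
\begin{equation}\label{shift}
e_{i+1}(\n,M)=-e_i(\n,N),\qquad 0\leq i\leq d-1 .
\end{equation}
Together with Theorem~\ref{converse}, this identifies the Hilbert--Samuel functions of parameter ideals in unmixed rings containing a field. Apart from the term $e_0(J)\binom{n+d}{d}$, they are exactly the Hilbert--Samuel functions of the $A$--modules whose associated primes have height one.

\begin{corollary}\label{higher}
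Let $R$ be a Noetherian local ring containing a field, of dimension $d\geq2$. Let $J$ be a parameter ideal and put $s=-e_1(J)$.
\begin{itemize}
\item[{\rm (a)}] $e_2(J)\geq-\binom s2$, and for each $s$ equality is attained by a domain.
\item[{\rm (b)}] {\rm (\cite{Mc}, \cite{SS})} If $\depth R\geq d-1$, then $e_2(J)\leq0$, and also $e_3(J)\leq0$ when $d\geq3$.
\end{itemize}
\end{corollary}

\demo Reduce to an $A$--module with $k$ infinite, and let $N$ be as in Theorem~\ref{structure}.

(a) The module $\gr_\n(N)$ is torsion and generated in degree zero, so it has a graded filtration with factors $G/I_i$, where $I_i\neq0$. Let $s_i$ be the degree of the greatest common divisor $f_i$ of $I_i$. Then $\sum s_i=s$, and $G/I_i$ maps onto $G/(f_i)$. Hence for $n\gg0$
\[
\l(N/\n^{n+1}N)\geq\sum_i\left[\binom{n+d}{d}-\binom{n-s_i+d}{d}\right].
\]
Both sides have the term $s\binom{n+d-1}{d-1}$ in degree $d-1$. Comparing the next terms gives $e_2(J)\geq-\sum\binom{s_i}{2}\geq-\binom s2$. For equality, apply Lemma~\ref{domain} to the ideal $(X_1^s,X_2^s)$.

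(b) Here $N$ is zero or Cohen--Macaulay of dimension $d-1$. The coefficients $e_1$ and $e_2$ of a Cohen--Macaulay module are nonnegative, by the module versions of the theorems of Northcott and Narita (\cite{Fi}; see also \cite{RV}). Now use (\ref{shift}). \QED

\bigskip

Part (b) does not extend to the next coefficient.

\begin{example}\label{e4}{\rm
Let $d\geq4$, and let $M$ be the cokernel of the map $\varphi:A^3\rar A\oplus A^{3d}$ given by
\[
\varphi(v_1,v_2,v_3)=\bigl(X_1v_1+X_2v_2+X_3v_3,\ (X_j^2v_i)_{i,j}\bigr).
\]
The maximal minors of $\varphi$ include every $X_j^6$. So $M$ is free on the punctured spectrum and has depth $d-1$; in particular it is torsion-free.

For $n\geq1$, the vector $\varphi(v)$ has its entries in $\n^{n+1}$ if and only if $v\in\n^{n-1}A^3$ and $\sum X_iv_i\in\n^{n+1}$. With $I=(X_1,X_2,X_3)G$, it follows that
\[
\l(M/\n^{n+1}M)=(3d+1)\binom{n+d}{d}-3\binom{n+d-2}{d}-\dim_kI_n ,
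\]
and this also holds for $n=0$. The generating function is $h(z)/(1-z)^{d+1}$, where
\[
h(z)=3d+1-3z^2-(1-z)+(1-z)^4 .
\]
Since $e_i=h^{(i)}(1)/i!$, Lemma~\ref{domain} gives a complete local domain of dimension $d$ and depth $d-1$, with a parameter ideal $J$ such that
\[
e_1(J)=-5,\qquad e_2(J)=-3,\qquad e_3(J)=0,\qquad e_4(J)=1 .
\]
}\end{example}

Finally, let $M$ be a nonzero finitely generated torsion-free graded $G$--module generated in a single degree $a\geq0$, and let $e_0(M)$ and $e_1(M)$ be the Hilbert coefficients of its grading. It is shown in \cite[Section 5]{GHV} that $e_1(M)\leq ae_0(M)$, with equality exactly when $M$ is free. For higher syzygies, being close to equality already has a consequence.

\begin{corollary}
If $M$ is an $r$th syzygy and $e_1(M)>ae_0(M)-r$, then $\pd M\leq1$.
\end{corollary}

\demo Since $M$ is generated in degree $a$, the module $\gr_\n(\widehat M)$ is $M$ with its degrees lowered by $a$. Hence $e_1(\n,\widehat M)=e_1(M)-ae_0(M)>-r$. Apply Theorem~\ref{main} and the Auslander--Buchsbaum formula. \QED

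\end{document}
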